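\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\rr}{{\bf R}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Spectra of products of polynomials and a R\'edei-type theorem
for spectral sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{definition}\label{def-spectrum}
Let $A(x)\neq0$ be a polynomial with nonnegative integer coefficients.
A set $\Lambda\subset\rr/\zz$ is a {\em spectrum} for $A(x)$ if
$\#\Lambda=A(1)$ and
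\[
A(e^{2\pi i(\lambda-\mu)})=0\quad\hbox{for all distinct }\lambda,\mu\in\Lambda.
\]
\end{definition}

We write $A(x)=\sum_{a\in A}x^a$, where $A$ is a finite multiset of
nonnegative integers. When $A$ is a set, a spectrum gives an orthogonal basis
of exponentials in $L^2(A+[0,1))$. Fuglede \cite{Fug} conjectured that the
subsets of $\rr^d$ which admit such a basis are exactly the translational
tiles. There are counterexamples in higher dimensions, the first due to Tao
\cite{Tao}; see \cite{Zhang} for $d=2$. For polynomials the conjecture reads as
follows.

\begin{conjecture}\label{conj}
The following properties of $A(x)$ are equivalent:

\smallskip
(T) $A$ is a set and it tiles $\zz$, that is, $A\oplus C=\zz$ for some
$C\subset\zz$;

\smallskip
(S) $A(x)$ has a spectrum.
\end{conjecture}

Let $\Phi_s(x)$ be the cyclotomic polynomial of order $s$, and let $S_A$
consist of the prime powers $s$ with $\Phi_s(x)\mid A(x)$. Coven and Meyerowitz
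\cite{CM} introduced two conditions:

\medskip
{\it (T1) $A(1)=\prod_{s\in S_A}\Phi_s(1)$;}

\smallskip
{\it (T2) $\Phi_{s_1\cdots s_j}(x)\mid A(x)$ for all pairwise coprime
$s_1,\dots,s_j\in S_A$.}

\medskip\noindent
Together they imply (S) \cite{L} and (T) \cite{CM}, and (T) implies (T1)
\cite{CM}. A recent preprint of Prajapati \cite{Pra}, which we do not use,
gives a proof that (T) implies (T2). Our subject is the implication
(S)$\Rightarrow$(T). Fu and Song \cite{FS} showed that every spectrum can be
translated into $M^{-1}\zz/\zz$ for some $M$. The implication holds when $M$ is
square-free (Tan and Zhang \cite{TZ}) and when $M$ has at most two distinct
prime factors (Song and Wang \cite{SW}, Fan and Kiss \cite{FK}).

Konyagin and {\L}aba \cite{KL} placed the hypotheses on the factorization of
$A(x)$ instead. They proved Conjecture \ref{conj} when $A(x)$ is irreducible,
and when it is a product of two polynomials of the type
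\begin{equation}\label{e-ap}
1+x^m+\dots+x^{(n-1)m}.
\end{equation}
For longer products of polynomials (\ref{e-ap}) they showed that (T) is
equivalent to (T1)--(T2). Sums of progressions of one prime length also occur
in the work of Wu and Xiao \cite{WX} on Cantor--Moran measures.

We consider products
\begin{equation}\label{e-product}
A(x)=\prod_{i=1}^N A_i(x),\qquad A_i(1)\geq2,
\end{equation}
of arbitrary polynomials with nonnegative integer coefficients. Neither $N$ nor
the denominator of the spectrum is restricted.

\begin{theorem}\label{thm-prime}
Let $A(x)$ be as in (\ref{e-product}), with every $A_i(1)=p_i$ prime. Then (T),
(S) and (T1)--(T2) are equivalent. Moreover, let $m_i$ be the greatest common
divisor of $A_i-A_i$. These conditions hold if and only if the elements of each
$A_i$ are distinct modulo $p_im_i$ and, after relabelling the factors,
\[
p_i\ \Big|\ \frac{m_j}{(m_i,m_j)}\quad\hbox{for all }i<j.
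\]
In that case $A(x)$ has the same spectra as $\prod_i\Phi_{p_i}(x^{m_i})$.
\end{theorem}

Thus Fuglede's conjecture holds for all direct sums of sets of integers of
prime cardinality. In the factorization theory of finite abelian groups, the
passage from progressions to arbitrary sets of prime cardinality is the passage
from Haj\'os's theorem to R\'edei's \cite{Red}. The difficulty here is that
$A_i(x)$ may have cyclotomic divisors unrelated to $p_i$, as in
$1+x^2+x^3+x^4+x^6=\Phi_5(x)\Phi_6(x)$, and that the factors are not assumed to
have spectra. In higher dimensions a spectral product can have a non-spectral
factor \cite{Som}.

The following consequence contains all three equivalences from \cite{KL} and
allows the types of factors to be mixed.

\begin{corollary}\label{cor-mixed}
The conditions (T), (S) and (T1)--(T2) are equivalent if each factor in
(\ref{e-product}) is irreducible, or is of the type (\ref{e-ap}), or has a
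prime value at $1$.
\end{corollary}

Our remaining theorems allow prime powers:
\begin{equation}\label{e-powers}
A_i(1)=p_i^{k_i},\qquad p_i\hbox{ prime},\quad i=1,\dots,N.
\end{equation}

\begin{theorem}\label{thm-power}
Assume (\ref{e-product}) and (\ref{e-powers}). Then (T), (S) and (T1)--(T2) are
equivalent in each of the following cases:

\smallskip
(a) the set $\{p_i:\ k_i>1\}$ contains at most one odd prime;

\smallskip
(b) $p_i^{k_i}<p_j$ whenever $p_i<p_j$;

\smallskip
(c) more generally, the factors can be labelled so that each of the sets
\[
E_i=\{q\in\{2,p_{i+1},\dots,p_N\}:\ q\neq p_i,\ q<p_i^{k_i}\}
\]
has at most one element if $k_i>1$, and at most two elements if $k_i=1$.
\end{theorem}

We have not been able to prove (S)$\Rightarrow$(T) from (\ref{e-powers}) alone;
the obstacle is described at the end of the paper. The tiles, on the other
hand, can be classified without further hypotheses. Suppose that $F(x)$ has
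nonnegative integer coefficients, $F(1)=p^k$, and (T1) holds. Then
$S_F=\{p^{\alpha_1},\dots,p^{\alpha_k}\}$, and we call
$\alpha_1<\dots<\alpha_k$ the {\em levels} of $F$. Put
\begin{equation}\label{e-star}
F^*(x)=\prod_{j=1}^k\Phi_p(x^{m_j}),\qquad
m_j=\gcd\big((F-F)\cap p^{\alpha_j-1}\zz\big).
\end{equation}

\begin{theorem}\label{thm-tiling}
Assume (\ref{e-product}) and (\ref{e-powers}). Then each of (T) and (T1)--(T2)
is equivalent to the following:

\smallskip
(P) every $A_i$ satisfies (T1), and the factors (\ref{e-star}) of
$A_1^*(x)\cdots A_N^*(x)$ can be listed as
$\Phi_{r_1}(x^{m_1}),\dots,\Phi_{r_K}(x^{m_K})$ in such a way that
\begin{equation}\label{e-tower}
r_l\ \Big|\ \frac{m_{l'}}{(m_l,m_{l'})}\quad\hbox{for all }l<l'.
\end{equation}
\end{theorem}

Condition (\ref{e-tower}) is the one found in \cite{KL} for sums of
progressions. To deduce it from (S), we replace the factors $A_i$ by $A_i^*$
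one at a time while the spectrum stays fixed. The main tool is Lemma
\ref{lem-dilation}, which dilates a single factor. Its $q$-adic proof develops
an idea of Tan and Zhang \cite{TZ}.

\section{Preliminaries}

The letters $A,B,C,F$ denote non-zero polynomials with nonnegative integer
coefficients, as well as the corresponding multisets. We write
$e(u)=e^{2\pi iu}$, $\wh F(\xi)=F(e(\xi))$ and $\Gamma_M=M^{-1}\zz/\zz$, and
$v_p$ is the $p$-adic valuation. Once a prime $p$ is fixed, each
$\xi\in\qq/\zz$ is uniquely a sum $\xi=\xi_p+\xi'$, where the order of $\xi_p$
is a power of $p$ and the order of $\xi'$ is prime to $p$.

Two elementary facts will be used often. First, for rational $\xi$ the
vanishing of $\wh F(\xi)$ depends only on the order of $\xi$. Second, since
$\Phi_{q^\beta}(1)=q$ for $q$ prime and $\beta\geq1$,
\begin{equation}\label{e-pure}
\wh F(\xi)\neq0\quad\hbox{if $\xi$ has order $q^\beta$, $\beta\geq0$, and }
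q\nmid F(1).
\end{equation}
We also quote two theorems.

\begin{theorem}\label{thm-tijdeman}
{\rm\cite{New}, \cite{Tij}} Let $F\oplus T=\zz$ with $F$ finite. Then $T$ is
periodic, and $tF\oplus T=\zz$ for every positive integer $t$ prime to $\#F$.
\end{theorem}

\begin{theorem}\label{thm-rational}
{\rm\cite[Theorem 1.2]{FS}} If $A$ is a finite set of integers and $\Lambda$ is
a spectrum for $A(x)$ with $0\in\Lambda$, then $\Lambda\subset\qq/\zz$.
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{lem-count}
If $\wh F(\lambda-\mu)=0$ for all distinct $\lambda,\mu\in\Lambda$, then
$\#\Lambda\leq F(1)$. If $\Lambda$ is a spectrum, then $F$ is a set. If in
addition $\Lambda\subset\Gamma_M$, the elements of $F$ are distinct modulo $M$.
\end{lemma}

\proof The matrix $(e(\lambda a))_{\lambda\in\Lambda,a\in F}$ has $F(1)$ columns
and non-zero orthogonal rows. If it is square, it is invertible, and so it has
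no repeated columns. \qed

\begin{lemma}\label{lem-class}
Let $\xi=\xi_p+\xi'$, where $\xi_p$ has order $p^\alpha>1$, and put
\[
c_r=\sum_{a\in F,\ a\equiv r\ ({\rm mod}\ p^\alpha)}e(a\xi').
\]
Then $\wh F(\xi)=0$ if and only if $c_r$ depends only on $r$ modulo
$p^{\alpha-1}$.
\end{lemma}

\proof The number $\wh F(\xi)$ is the value of $\sum_{0\leq r<p^\alpha}c_rx^r$ at
$e(\xi_p)$. The minimal polynomial of $e(\xi_p)$ over $\qq(e(\xi'))$ is
$\Phi_p(x^{p^{\alpha-1}})$. Its multiples of degree less than $p^\alpha$ are the
polynomials whose coefficients repeat with period $p^{\alpha-1}$. \qed

Part (i) below is the familiar description of tiles of prime power cardinality
\cite{New}, \cite{CM}.

\begin{lemma}\label{lem-structure}
Let $F(1)=p^k$, and let $\xi=\xi_p+\xi'$ be rational.

(i) Assume (T1). If exactly $j$ levels are at most $\alpha$, then $F$ meets
exactly $p^j$ classes modulo $p^\alpha$, and has $p^{k-j}$ elements in each.

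(ii) Assume (T1). Then $v_p(m_j)=\alpha_j-1$ and $F^*(x)\mid F(x)$.

(iii) Assume that (T1) holds or that $k=1$. If $\wh F(\xi)=0$, then
$\wh F(\xi_p)=0$ or $\wh F(\xi')=0$.

(iv) If $k=1$ and $\wh F(\xi)=\wh F(\xi_p)=0$, then (T1) holds and
$\wh{F^*}(\xi)=0$.
\end{lemma}

\proof (i) Apply Lemma \ref{lem-class} with $\xi'=0$. It shows that, for each
level $\beta$, every class modulo $p^{\beta-1}$ which meets $F$ splits into $p$
classes modulo $p^\beta$ which meet $F$. Hence $F$ meets at least $p^j$ classes
modulo $p^\alpha$, with at least $p^{k-j}$ elements in each. Both bounds are
attained, since $F(1)=p^k$.

(ii) The formula for $v_p(m_j)$ follows from (i). It implies that
\begin{equation}\label{e-zeros}
\Phi_p(e(m_j\xi))=0\iff \xi_p\hbox{ has order }p^{\alpha_j}\hbox{ and }m_j\xi'=0.
\end{equation}
Now $m_j\xi'=0$ means that $e(a\xi')$, for $a\in F$, depends only on $a$ modulo
$p^{\alpha_j-1}$. By (i) and Lemma \ref{lem-class}, every root of $F^*$ is
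therefore a root of $F$. The roots of $F^*$ are simple, because the levels are
distinct.

(iii) Suppose that $\wh F(\xi')\neq0$. Then $\xi_p$ has order $p^\alpha>1$, and
some $c_r$ is non-zero. By Lemma \ref{lem-class}, $F$ meets all $p$ classes
modulo $p^\alpha$ that are congruent to $r$ modulo $p^{\alpha-1}$. If (T1)
holds, (i) shows that $\alpha$ is a level. If $k=1$, these classes contain one
element each and exhaust $F$. In both cases $\wh F(\xi_p)=0$.

(iv) Let $p^\alpha$ be the order of $\xi_p$. Then $\Phi_{p^\alpha}(x)\mid F(x)$,
so (T1) holds with level $\alpha$. The non-zero $c_r$ are the numbers
$e(a\xi')$, $a\in F$, and they are equal by Lemma \ref{lem-class}. Thus
$m_1\xi'=0$, and (\ref{e-zeros}) applies. \qed

\section{Proof of Theorem \ref{thm-tiling}}\label{sec-tiling}

The following lemma will serve for spectra as well as for tilings. As in
\cite{KL}, we derive a contradiction from a cycle of factors; dilations take the
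place of Keller's theorem on cube tilings.

\begin{lemma}\label{lem-tower}
Assume (\ref{e-powers}), and let every $A_i$ satisfy (T1). Suppose that there is
an $M$ such that, for all positive integers $t_1,\dots,t_N$ with
$p_i\nmid t_i$, the sums
\[
t_1a_1+\dots+t_Na_N,\qquad (a_1,\dots,a_N)\in A_1\times\dots\times A_N,
\]
are distinct modulo $M$. Then (P) holds.
\end{lemma}

\proof List the factors $\Phi_{r_l}(x^{m_l})$ in any order. Draw an arrow
$l\to l'$ if $l\neq l'$ and $v_{r_l}(m_{l'})\leq v_{r_l}(m_l)$. Condition
(\ref{e-tower}) says that all arrows point to smaller indices, so it is enough
to show that there is no directed cycle.

We first check that $v_p(m_l)\neq v_p(m_{l'})$ if $l\neq l'$ and $r_l=r_{l'}=p$.
Suppose that both valuations equal $\beta$. Then the two factors come from
$A_i^*$ and $A_{i'}^*$ with $i\neq i'$, and there are positive $d\in A_i-A_i$
and $d'\in A_{i'}-A_{i'}$ with $v_p(d)=v_p(d')=\beta$. For $t_i=d'/p^\beta$ and
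$t_{i'}=d/p^\beta$ we get $t_id=t_{i'}d'$, against the hypothesis.

Now take a shortest cycle. Its primes $r_l$ are distinct. Otherwise it contains
$l,l'$ with $r_l=r_{l'}=p$ and $v_p(m_l)<v_p(m_{l'})$. The successor $l''$ of
$l$ then satisfies $v_p(m_{l''})<v_p(m_{l'})$, and the arrow $l'\to l''$ closes
a shorter cycle which omits $l$.

After relabelling, the cycle is $1\to2\to\dots\to s\to1$, where $s\geq2$ and
the $j$-th factor comes from $A_j^*$. We read indices modulo $s$. Since $m_j$ is
the greatest common divisor of a subset of $A_j-A_j$, there is a non-zero
$d_j\in A_j-A_j$ with $m_j\mid d_j$ and $v_{p_{j-1}}(d_j)=v_{p_{j-1}}(m_j)$.
Then
\begin{equation}\label{e-val}
v_{p_j}(d_{j+1})=v_{p_j}(m_{j+1})\leq v_{p_j}(m_j)\leq v_{p_j}(d_j).
\end{equation}
We prescribe $t_1,\dots,t_s$ modulo each prime power $q^\gamma$ that exactly
divides $Mp_1\cdots p_s$. If $q\notin\{p_1,\dots,p_s\}$, all of them are $0$. If
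$q=p_j$, we require
\[
t_j\equiv1,\qquad t_{j+1}d_{j+1}\equiv-d_j,\qquad t_i\equiv0\quad(i\neq j,j+1),
\]
which is possible by (\ref{e-val}). The Chinese remainder theorem gives positive
integers $t_j$ with $p_j\nmid t_j$ and $M\mid t_1d_1+\dots+t_sd_s$. This
contradicts the hypothesis. \qed

\noindent{\bf (T) implies (P):} Let $A_1\oplus\dots\oplus A_N\oplus T=\zz$, and
let $M$ be a period of $T$. Each $A_i$ is a tile, so it satisfies (T1). Applying
Theorem \ref{thm-tijdeman} to one summand after another, we get
$t_1A_1\oplus\dots\oplus t_NA_N\oplus T=\zz$ whenever $p_i\nmid t_i$ for all $i$.
Since $T+M=T$, Lemma \ref{lem-tower} applies.

\medskip
\noindent{\bf (P) implies (T1)--(T2):} This step follows \cite{KL}. By Lemma
\ref{lem-structure}(ii), each $\Phi_{r_l}(x^{m_l})$ divides $A(x)$. Hence $S_A$
contains the prime powers $s_l=r_l^{v_{r_l}(m_l)+1}$, which are distinct by
(\ref{e-tower}). As $r_1\cdots r_K=A(1)$ and $\prod_{s\in S_A}\Phi_s(1)$ divides
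$A(1)$, we have $S_A=\{s_1,\dots,s_K\}$, and (T1) holds. Suppose that
$l_1<\dots<l_j=l$ and that $s_{l_1},\dots,s_{l_j}$ are pairwise coprime. By
(\ref{e-tower}), $s_{l_1}\cdots s_{l_{j-1}}$ divides $m_l$. Therefore
$\Phi_{s_{l_1}\cdots s_{l_j}}(x)$ divides $\Phi_{r_l}(x^{m_l})$, which gives
(T2).

\medskip
\noindent{\bf (T1)--(T2) imply (S) and (T):} By \cite{L}, the sums
$\sum_{s\in S_A}j_s/s$ with $0\leq j_s<\Phi_s(1)$ form a spectrum. Hence $A$ is
a set by Lemma \ref{lem-count}, and it tiles by \cite[Theorem A]{CM}. \qed

\section{Proof of Theorem \ref{thm-prime}}\label{sec-prime}

Let $\Lambda\subset\qq/\zz$ be a spectrum for a product $F(x)B(x)$. We call
$\xi\in\Lambda-\Lambda$ {\em essential} if $\xi\neq0$ and $\wh B(\xi)\neq0$.
Thus $\wh F$ vanishes at all essential differences, and $F$ can be replaced by
any polynomial with the same value at $1$ which also has this property. If
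$F(1)>1$, essential differences exist by Lemma \ref{lem-count}.

\begin{lemma}\label{lem-dilation}
Let $\Lambda\subset\qq/\zz$ be a spectrum for $F(x)B(x)$. Let $q$ be a prime
such that $q>F(1)$ or $q\nmid2F(1)B(1)$. Then $\Lambda$ is a spectrum for
$F(x^q)B(x)$.
\end{lemma}

If $B=1$ and $q^2$ does not divide the denominator of $\Lambda$, this amounts to
the elimination theorem of \cite{TZ}.

\medskip
\proof Let $\xi=\xi_q+\xi'$ be essential, with $\xi_q$ of order $q^\alpha$. It
suffices to show that
\begin{equation}\label{e-stable}
\wh F(\xi+j/q^\alpha)=0\quad\hbox{for all integers }j\geq0,
\end{equation}
because $q\xi_q+\xi'$ is one of these points and has the same order as $q\xi$.
This is trivial if $\alpha=0$.

Suppose that $q>F(1)$ and $\alpha\geq1$. Every class modulo $q^{\alpha-1}$
contains a class modulo $q^\alpha$ which misses $F$. Hence all the sums $c_r$ in
Lemma \ref{lem-class} vanish, and (\ref{e-stable}) follows.

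Suppose now that $q\nmid2n$, where $n=F(1)B(1)$, and that (\ref{e-stable}) fails
for some essential difference. Let $\alpha\geq1$ be the largest exponent for
which this happens. The $n\times n$ matrix
\[
H=\big(e(\lambda(a+b))\big)_{\lambda\in\Lambda,\ (a,b)\in F\times B}
\]
satisfies $H\overline{H}^{T}=nI$. Let $D$ be the diagonal matrix with the entry
$e(a/q^\alpha)$ in position $(a,b)$, and put $Z=HDH^{-1}$. Then
\begin{equation}\label{e-entries}
(Z^j)_{\lambda\mu}=\frac1n\,\wh F(\lambda-\mu+j/q^\alpha)\,\wh B(\lambda-\mu).
\end{equation}
By the choice of $\alpha$, this entry is zero if $(\lambda-\mu)_q$ has order
greater than $q^\alpha$.

We say that the position $(\lambda,\mu)$ has {\em degree} $d\in\zz/q\zz$ if
$(\lambda-\mu)_q=-l/q^\alpha$ for an integer $l\equiv d$ modulo $q$. A matrix
has degree $d$ if all its non-zero entries are in positions of degree $d$.
Degrees add when matrices are multiplied, and each $Z^j$ is uniquely a sum of
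matrices of degrees $0,\dots,q-1$.

If $(\lambda,\mu)$ has degree $d\not\equiv0,j$, then $\lambda\neq\mu$, and
$\lambda-\mu+j/q^\alpha$ has the same order as $\lambda-\mu$. Since
$\wh F(\lambda-\mu)\wh B(\lambda-\mu)=0$, the entry (\ref{e-entries}) vanishes.
So $Z^j$ has components only in degrees $0$ and $j$. In particular $Z=U+V$,
where $U$ has degree $0$ and $V$ has degree $1$. The component of $Z^2$ of
degree $1$ must vanish, so that $UV+VU=0$. We rewrite this as
\begin{equation}\label{e-contract}
2V=(I-U)V+V(I-U).
\end{equation}

Extend the $q$-adic absolute value to the algebraic numbers, and let $\|X\|$ be
the largest absolute value of an entry of $X$. This norm is ultrametric and
submultiplicative. Since $q\nmid n$, we have $\|H\|=\|H^{-1}\|=1$. Also
$\|D-I\|<1$, since the diagonal entries of $D$ are roots of unity of $q$-power
order. Hence $\|U-I\|\leq\|Z-I\|<1$. As $q$ is odd, (\ref{e-contract}) gives
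$\|V\|\leq\|U-I\|\,\|V\|$, and so $V=0$.

Consequently $Z^j=U^j$ has degree $0$ for all $j\geq0$. By (\ref{e-entries}),
(\ref{e-stable}) holds for every essential $\xi$ with $\xi_q$ of order
$q^\alpha$. This contradicts the choice of $\alpha$. \qed

Let $F(1)$ be a prime power. We say that $F$ is {\em replaceable relative to}
$B$ if, whenever $\Lambda\subset\qq/\zz$ is a spectrum for $F(x)B(x)$, the
polynomial $F$ satisfies (T1) and $\Lambda$ is a spectrum for $F^*(x)B(x)$.

\begin{lemma}\label{lem-replace}
If $F(1)=p$ is prime and no odd prime less than $p$ divides $B(1)$, then $F$ is
replaceable relative to $B$.
\end{lemma}

\proof Let $\Lambda\subset\Gamma_M$ be a spectrum for $F(x)B(x)$, and let $t$ be
the largest divisor of $M$ prime to $2p$. Lemma \ref{lem-dilation} applies to
each prime factor of $t$. Using it repeatedly, we find that $\Lambda$ is a
spectrum for $F(x^t)B(x)$.

Let $\xi=\xi_p+\xi'$ be essential. Then $\wh F(t\xi)=0$. The element $t\xi'$ is
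zero if $p=2$, and its order is a power of $2$ if $p$ is odd. Hence
$\wh F(t\xi')\neq0$ by (\ref{e-pure}). Lemma \ref{lem-structure}(iii) gives
$\wh F(t\xi_p)=0$, that is, $\wh F(\xi_p)=0$. By Lemma \ref{lem-structure}(iv),
$F$ satisfies (T1) and $\wh{F^*}(\xi)=0$. \qed

Lemma \ref{lem-replace} deals with a factor belonging to the smallest prime.
Before passing to the next prime we must set aside the factors already replaced,
and we must do so without losing a given pair of points of the spectrum. The
argument is a variant of those in \cite[Section 5]{KL} and \cite{GL}.

\begin{lemma}\label{lem-slice}
Let $p$ be prime, and let $\Lambda$ be a spectrum for $\Phi_p(x^m)C(x)$. If
$\lambda,\mu\in\Lambda$ and $\Phi_p(e(m(\lambda-\mu)))\neq0$, then some subset of
$\Lambda$ containing $\lambda$ and $\mu$ is a spectrum for $C(x)$.
\end{lemma}

\proof We have $\Phi_p(e(m\xi))=0$ if and only if
$m\xi\in\Gamma_p\setminus\{0\}$. So $m\lambda$ and $m\mu$ are equal or lie in
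different cosets of $\Gamma_p$. Choose a set $R\subset\rr/\zz$ of coset
representatives which contains both. The $p$ sets
\[
\Lambda_\kappa=\{\nu\in\Lambda:\ m\nu\in R+\kappa\},\qquad\kappa\in\Gamma_p,
\]
partition $\Lambda$. If $\nu,\nu'$ are distinct points of one of them, then
$m(\nu-\nu')\notin\Gamma_p\setminus\{0\}$, and hence $\wh C(\nu-\nu')=0$. By
Lemma \ref{lem-count}, $\#\Lambda_\kappa\leq C(1)$. Since $\#\Lambda=pC(1)$,
equality holds for every $\kappa$, and $\Lambda_0$ is the required set. \qed

\begin{lemma}\label{lem-induction}
Assume (\ref{e-product}), (\ref{e-powers}) and (S). Suppose that each $A_i$ is
replaceable relative to $B_i(x)=A_{i+1}(x)\cdots A_N(x)$, where $B_N=1$. Then
(P) holds, and $A(x)$ has the same spectra as $A_1^*(x)\cdots A_N^*(x)$.
\end{lemma}

\proof Let $\Lambda$ be any spectrum for $A(x)$. By Lemma \ref{lem-count} and
Theorem \ref{thm-rational}, we may translate it into some $\Gamma_M$. Suppose
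inductively that $A_1,\dots,A_{i-1}$ satisfy (T1) and that $\Lambda$ is a
spectrum for $Q(x)A_i(x)B_i(x)$, where $Q(x)=A_1^*(x)\cdots A_{i-1}^*(x)$.

Take $\lambda,\mu\in\Lambda$, possibly equal, with $\wh Q(\lambda-\mu)\neq0$.
Removing the factors of $Q$ one by one by Lemma \ref{lem-slice}, we obtain a
spectrum $\Lambda'\subset\Lambda$ for $A_i(x)B_i(x)$ which contains $\lambda$
and $\mu$. Hence $A_i$ satisfies (T1), and $\Lambda'$ is a spectrum for
$A_i^*(x)B_i(x)$. In particular, this product vanishes at $e(\lambda-\mu)$ if
$\lambda\neq\mu$. Since the pair was arbitrary, $\Lambda$ is a spectrum for
$Q(x)A_i^*(x)B_i(x)$, and the induction continues.

Thus $\Lambda$ is a spectrum for $\prod_iA_i^*(x)=\prod_l\Phi_{r_l}(x^{m_l})$.
Conversely, this polynomial divides $A(x)$ and has the same value at $1$, so its
spectra are spectra for $A(x)$.

If $r_l\nmid t_l$, then $\Phi_{r_l}(x^{m_l})$ divides $\Phi_{r_l}(x^{t_lm_l})$.
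Hence $\Lambda$ is also a spectrum for $\prod_l\Phi_{r_l}(x^{t_lm_l})$. By Lemma
\ref{lem-count}, the sums $\sum_lt_lm_lj_l$ with $0\leq j_l<r_l$ are distinct
modulo $M$. We may therefore apply Lemma \ref{lem-tower} to the polynomials
$\Phi_{r_l}(x^{m_l})$, each of which satisfies (T1) and is unchanged by
(\ref{e-star}). This gives (\ref{e-tower}). \qed

\noindent{\it Proof of Theorem \ref{thm-prime}.} Label the factors so that
$p_1\leq\dots\leq p_N$. By Lemmas \ref{lem-replace} and \ref{lem-induction}, (S)
implies (P) and the assertion about spectra. The other implications were proved
in Section \ref{sec-tiling}. Finally, $A_i$ satisfies (T1) if and only if, for
some $\alpha$, its elements are congruent modulo $p_i^{\alpha-1}$ and distinct
modulo $p_i^\alpha$. This is the same as being distinct modulo $p_im_i$, and
then $A_i^*(x)=\Phi_{p_i}(x^{m_i})$. So (P) is the condition in the theorem.
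\qed

\noindent{\it Proof of Corollary \ref{cor-mixed}.} We may assume that (T) or (S)
holds, so that all $A_i$ are sets. If $n=q_1\cdots q_s$ with $q_j$ prime, the
polynomial (\ref{e-ap}) equals $\prod_j\Phi_{q_j}(x^{mq_1\cdots q_{j-1}})$. Next,
every $A_i(x)$ vanishes at a root of unity. Under (T) this follows from (T1) for
the tile $A_i$. Under (S) it follows from Theorem \ref{thm-rational} and the
existence of essential differences. An irreducible factor is therefore
cyclotomic, and its value at $1$, being at least $2$, is prime. Now Theorem
\ref{thm-prime} applies. \qed

\noindent{\bf Remark.} Suppose that the spectrum in Theorem \ref{thm-prime} lies
in $\Gamma_M$. By Lemma \ref{lem-count}, each $\Phi_{p_i}(x^{m_i})$ vanishes at
an $M$-th root of unity, so all elements of $S_A$ divide $M$. The tiling
constructed in \cite{CM} has period ${\rm lcm}\,S_A$. Hence a spectral subset of
$\zz_M$ which is a direct sum of sets of prime cardinality tiles $\zz_M$ itself.
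This fails in non-cyclic groups, even for $N=1$. Petrescu's Hadamard matrix of
order $7$, whose entries are sixth roots of unity (see \cite{TadZ}), gives a
spectral subset of $(\zz_6)^7$ with seven elements.

\section{Proof of Theorem \ref{thm-power}}

We need a version of Lemma \ref{lem-replace} for prime powers. It will depend on
the following result of Fan and Kiss.

\begin{theorem}\label{thm-FK}
{\rm\cite[Theorem 1.2]{FK}} Let $L$ have at most two distinct prime factors, and
let $F\subset\zz_L$ be nonempty. Suppose that there is a function $h\geq0$ on
$\zz_L$ with nonnegative Fourier transform, such that $h(0)=1$ and
$\sum_{a\in F}h(y-a)=1$ for all $y$. Then $F$ tiles $\zz_L$.
\end{theorem}

It is convenient to work on the Fourier side. A {\em weak spectrum for $F$
modulo $L$} is a function $w\geq0$ on $\Gamma_L$ such that

\smallskip
(W1) $w(0)=1$ and $\sum_\xi w(\xi)=F(1)$;

\smallskip
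(W2) $w(\xi)\wh F(\xi)=0$ for $\xi\neq0$;

\smallskip
(W3) $\sum_\xi w(\xi)e(y\xi)\geq0$ for all $y\in\zz$.

\smallskip\noindent
The function $h(y)=F(1)^{-1}\sum_\xi w(\xi)e(y\xi)$ then has the properties
listed in Theorem \ref{thm-FK}. Taking $y\in F$ in the identity
$\sum_ah(y-a)=1$ shows that the elements of $F$ are distinct modulo $L$.
Consequently, if $L$ has at most two distinct prime factors and $F$ has a weak
spectrum modulo $L$, then
\begin{equation}\label{e-FK}
F\hbox{ satisfies (T1)}\quad\hbox{and}\quad F(1)\mid L.
\end{equation}

The next lemma adapts to a single factor the construction of weak tilings from
spectra \cite{LM}, \cite{KMMS}.

\begin{lemma}\label{lem-weak}
If $\Lambda\subset\Gamma_M$ is a spectrum for $F(x)B(x)$, then $F$ has a weak
spectrum modulo $M$ whose support consists of $0$ and the essential differences.
\end{lemma}

\proof Let $n=F(1)B(1)$ and
\[
w(\xi)=\frac{|\wh B(\xi)|^2}{nB(1)^2}\,
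\#\{(\lambda,\mu)\in\Lambda^2:\ \lambda-\mu=\xi\}.
\]
The support is as stated, $w(0)=1$, and (W2) holds. Moreover,
\[
\sum_\xi w(\xi)e(y\xi)=\frac1{nB(1)^2}\sum_{b,b'\in B}
\Big|\sum_{\lambda\in\Lambda}e(\lambda(y+b-b'))\Big|^2\geq0.
\]
The columns of the matrix $H$ from the proof of Lemma \ref{lem-dilation} are
orthogonal. So for $y=0$ only the terms with $b=b'$ remain, and the right side
equals $n/B(1)=F(1)$. \qed

\begin{lemma}\label{lem-levels}
Let $F(1)=p^k$, let $F$ satisfy (T1), and let $w$ be a weak spectrum for $F$
modulo $M$. If $\wh F(\xi_p)=0$ for all $\xi\neq0$ in the support of $w$, then
$\wh{F^*}(\xi)=0$ for all such $\xi$.
\end{lemma}

\proof Extending $w$ by zero, we may assume that $p^{\alpha_k}\mid M$. Let
$X_0=\{0\}$. For $1\leq j\leq k$, let $X_j$ consist of the $\xi$ in the support
of $w$ for which $\xi_p$ has order $p^{\alpha_j}$. These sets partition the
support. Put
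\[
\sigma_j(y)=\sum_{\xi\in X_j}w(\xi)e(y\xi'),\qquad y\in\zz.
\]
Fix $j\geq1$ and let $G=\{\xi\in\Gamma_M:\ p^{\alpha_j}\xi_p=0\}$. If $\chi$ is
a character of $G$, averaging (W3) over its extensions to $\Gamma_M$ gives
$\sum_{\xi\in G}w(\xi)\chi(\xi)\geq0$. Take
$\chi(\xi)=e(up^{\alpha_j-1}\xi_p+y\xi')$ and sum over $u=1,\dots,p-1$. The
result is
\begin{equation}\label{e-sigma}
(p-1)\big(\sigma_0(y)+\dots+\sigma_{j-1}(y)\big)-\sigma_j(y)\geq0.
\end{equation}
For $y=0$ this says that the numbers $W_j=\sigma_0(0)+\dots+\sigma_j(0)$ satisfy
$W_j\leq pW_{j-1}$. Since $W_0=1$ and $W_k=p^k$, equality holds throughout, and
$\sigma_j(0)=(p-1)W_{j-1}$.

Suppose that $y\xi'=0$ on $X_j$. Then (\ref{e-sigma}) gives
$\sigma_0(y)+\dots+\sigma_{j-1}(y)\geq W_{j-1}$, which forces every exponential
on the left to equal $1$. Thus
\begin{equation}\label{e-down}
y\xi'=0\hbox{ on }X_j\quad\Longrightarrow\quad y\xi'=0\hbox{ on }X_{j-1}.
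\end{equation}

By (\ref{e-zeros}), we must show that $m_j\xi'=0$ for $\xi\in X_j$. We use
downward induction on $j$. The function $e(a\xi')$, $a\in F$, is constant on
each class modulo $p^{\alpha_j}$. For $j=k$ this is because each class contains
at most one element of $F$. For $j<k$, the inductive hypothesis and
(\ref{e-down}) give $m_{j+1}\xi'=0$; and by Lemma \ref{lem-structure}(i),
elements of $F$ congruent modulo $p^{\alpha_j}$ are congruent modulo
$p^{\alpha_{j+1}-1}$. The classes modulo $p^{\alpha_j}$ which meet $F$ contain
equally many of its elements. Since $\wh F(\xi)=0$, Lemma \ref{lem-class} now
shows that $e(a\xi')$, $a\in F$, is constant on each class modulo
$p^{\alpha_j-1}$. This means that $m_j\xi'=0$. \qed

\begin{lemma}\label{lem-replace2}
Let $F(1)=p^k$, and let $E$ be the set of primes $q\neq p$ with $q<p^k$ and
$q\mid2B(1)$. If $\#E\leq1$, or if $k=1$ and $\#E=2$, then $F$ is replaceable
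relative to $B$.
\end{lemma}

\proof Let $\Lambda\subset\Gamma_M$ be a spectrum for $F(x)B(x)$, and let $w$ be
given by Lemma \ref{lem-weak}. By Lemma \ref{lem-levels}, it suffices to prove
that $F$ satisfies (T1) and that
\begin{equation}\label{e-goal}
\wh F(\xi_p)=0\quad\hbox{for every essential }\xi.
\end{equation}

Write $M=p^\gamma Lt$, where all prime factors of $L$ are in $E$ and no prime
factor of $t$ is in $E\cup\{p\}$. Repeated use of Lemma \ref{lem-dilation} gives
\begin{equation}\label{e-t}
\wh F(t\xi)=0\quad\hbox{for every essential }\xi.
\end{equation}
For a positive integer $s$, put $w_s(\eta)=\sum_{s\xi=\eta}w(\xi)$. This
function is a weak spectrum for any $C$ such that $C(1)=F(1)$ and
$\wh C(s\xi)=0$ for every essential $\xi$. (The last condition ensures that
$s\xi\neq0$, so that $w_s(0)=1$.)

\medskip
{\it Case 1: $\#E\leq1$.} Here $w_t$ is a weak spectrum for $F$ modulo
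$p^\gamma L$, so (T1) holds by (\ref{e-FK}). If $\xi$ is essential, then
$t\xi'\in\Gamma_L$, and $\wh F(t\xi')\neq0$ by (\ref{e-pure}). Now (\ref{e-t})
and Lemma \ref{lem-structure}(iii) give (\ref{e-goal}).

\medskip
{\it Case 2: $k=1$ and $\#E=2$.} Suppose that (T1) fails. Then $\wh F$ has no
zeros of $p$-power order. For each essential $\xi$, (\ref{e-t}) and Lemma
\ref{lem-structure}(iii) give $\wh F(t\xi')=0$, and hence
$\wh F(p^\gamma t\xi)=0$. So $w_{p^\gamma t}$ is a weak spectrum for $F$ modulo
$L$, and (\ref{e-FK}) gives $p\mid L$, which is false.

Thus (T1) holds, with a single level $\alpha$. Write $F(x)=x^{a_0}C(x^m)$, where
$a_0=\min F$ and $m=\gcd(F-F)$. Then $v_p(m)=\alpha-1$, the set $C$ is a
complete residue system modulo $p$, and $C^*(x)=\Phi_p(x)$. By (\ref{e-t}),
$f=w_{mt}$ is a weak spectrum for $C$ modulo $p^\gamma L$.

If $\eta_p$ has order at least $p^2$, then $\wh C(\eta)\neq0$ by Lemma
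\ref{lem-class}. If $\eta_p$ has order $p$ and $\wh C(\eta)=0$, then
$\eta\in\Gamma_p$ by Lemma \ref{lem-structure}(iv). Hence $f$ is supported in
$\Gamma_p\cup\Gamma_L$. Let $(p-1)\tau$ be its sum over
$\Gamma_L\setminus\{0\}$. Its sum over $\Gamma_p\setminus\{0\}$ is then
$(p-1)(1-\tau)$.

Given $y\in\zz$, choose $y_1,\dots,y_{p-1}$ with $y_u\equiv y$ modulo $L$ and
$y_u\equiv u$ modulo $p$. Averaging (W3) for $f$ over these integers, we obtain
\[
\tau+\sum_{\eta\in\Gamma_L\setminus\{0\}}f(\eta)e(y\eta)\geq0.
\]
If $\tau>0$, it follows that the function equal to $1$ at $0$ and to $f/\tau$ on
$\Gamma_L\setminus\{0\}$ is a weak spectrum for $C$ modulo $L$. Again
(\ref{e-FK}) gives $p\mid L$, which is false. So $\tau=0$, and $mt\xi$ has order
$p$ for every essential $\xi$. Then $\xi_p$ has order $p^\alpha$, which proves
(\ref{e-goal}). \qed

\noindent{\it Proof of Theorem \ref{thm-power}.} In case (c), Lemmas
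\ref{lem-replace2} and \ref{lem-induction} show that (S) implies (P), and
Section \ref{sec-tiling} supplies the other implications. It remains to reduce
(a) and (b) to (c).

In case (b), label the factors so that $p_1\leq\dots\leq p_N$. Then
$E_i\subset\{2\}$ for all $i$.

In case (a), let $p$ be an odd prime such that $k_i=1$ whenever
$p_i\notin\{2,p\}$. List first the factors with $p_i\notin\{2,p\}$, in
nondecreasing order of $p_i$. For these we have $k_i=1$ and $E_i\subset\{2,p\}$.
For the remaining factors, $E_i\subset\{2,p\}\setminus\{p_i\}$ has at most one
element. \qed

\noindent{\bf Remark.} The restriction in Theorem \ref{thm-power} comes from the
equality $\|H^{-1}\|=1$ in Lemma \ref{lem-dilation}, which is lost when
$q\mid B(1)$, and from the factor $2$ in (\ref{e-contract}). The primes that
cannot be removed for these reasons have to be handled by Theorem \ref{thm-FK},
and that theorem fails for three primes \cite[Theorem 1.3]{FK}. We do not know
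whether (S) implies (T) for all products satisfying (\ref{e-powers}).

\end{document}
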